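\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\Res}{Res}

\title{Univalent functions, periods, and complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extremal L\"owner evolutions for the coefficient body $V_n$ of
univalent functions obey a Hamiltonian system, which Prokhorov and
Vasil'ev showed to be partially integrable. We prove that it is
completely integrable in the Liouville sense for every $n$, and we
linearize it in explicit canonical coordinates. The missing integrals
are real parts of hyperelliptic periods, generically the widths of the
strip domains of Schiffer's quadratic differential. We also prove that
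they cannot be replaced by simpler functions: for $n\geq 4$ every
algebraic, elementary or Liouvillian first integral depends on $2n+3$
classical ones. The canonical coordinates extend to evolutions with
several slits.
\end{abstract}

\maketitle

\section{Introduction}

The coefficient body $V_n$ consists of the points $(b_2,\dots,b_n)$
given by the functions $z+b_2z^2+\dots$ univalent in the unit disk $U$.
Schaeffer and Spencer \cite{SS} showed that its boundary comes from maps
onto the plane slit along trajectories of a quadratic differential, and
they described $V_3$ explicitly. Erasing the slits produces a L\"owner
evolution. Its first $n$ coefficients and the adjoint variables of
Pontryagin's maximum principle satisfy a Hamiltonian system with $2n$
real degrees of freedom, which we call the {\it coefficient system}.

Prokhorov and Vasil'ev \cite{PV} proved that this system is partially
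integrable. They found complex polynomial first integrals
$\Phi_1,\dots,\Phi_n$, of which those with index greater than $[n/2]$
are in involution. With the energy and the integral of rotational
symmetry this makes $2[(n+1)/2]+2$ real involutory integrals, about half
of what is needed. Markina, Prokhorov and Vasil'ev \cite{MPV} identified
the $\Phi_k$ with Kirillov's operators and proved partial integrability
for general L\"owner--Kufarev controls; see \cite{MV} for an
infinite-dimensional version. Roth \cite{Roth} related the maximum
principle to Schiffer's equation, and Schippers \cite{Schippers} derived
algebraic invariants of the system from a coadjoint action. As far as we
know, no complete involutory family has been given for any $n\geq4$.

We proceed in four stages. First, we attach a hyperelliptic curve to a
point of the phase space and express the symplectic form through its
periods (Theorem~\ref{th:form}). Second, we deduce complete
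integrability for all $n$ on an explicit open dense set, which the
solutions never leave for $t\geq0$ (Theorem~\ref{th:main}). In fact we
obtain $4n-1$ independent integrals, the largest possible number. Third,
we determine all Liouvillian first integrals (Theorem~\ref{th:liouv}).
The number $2[(n+1)/2]+2$ turns out to be the exact maximum for
involutory families in this class, so the earlier algebraic
constructions could not have been completed. Finally, we treat several
slits (Theorem~\ref{th:multi}).

Several ideas are borrowed. The invariance of the quadratic differential
(Lemma~\ref{lem:schiffer}) is classical, see \cite{SSS,Roth,Schippers},
and hyperelliptic integrals already serve in \cite{SS} to determine
boundary functions. Related conservation laws and commuting slit flows
appear for SLE$(0)$ in \cite{ABKM,Zhang}. Computing a symplectic form by
Riemann's bilinear relations is a familiar method \cite{KP}, and periods
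of quadratic differentials are known to be canonical coordinates on
cotangent bundles of moduli spaces of curves \cite{BKN,Korotkin}. The
Lie algebra used in Section~5 is a concrete version of the Malgrange
pseudogroup, applied in the spirit of Casale \cite{Casale1,Casale2};
compare also \cite{BCFN,Molino}. The monodromy argument there is an
infinitesimal form of that in \cite{ACampo}.

\section{The L\"owner--Kufarev evolution and the coefficient system}

Fix $n\geq2$ and put $N=n-1$. Let $w(z,t)$ solve
\begin{equation}\label{LK}
\dot w=v(w),\quad w(z,0)=z,\qquad
v(w)=-w\sum_{k=1}^m\lambda_k\frac{e^{iu_k}+w}{e^{iu_k}-w},
\end{equation}
with measurable real controls $u_k(t)$ and $\lambda_k(t)\geq0$,
$\sum\lambda_k=1$. For $t\geq 0$ the function $w(\cdot,t)$ maps $U$
univalently into itself and fixes $0$.

We collect the phase variables and the adjoint variables (our $p_k$ is
$\bar\psi_k$ in \cite{PV}) in
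\[
a(z)=\sum_{k=1}^na_kz^k,\qquad p(z)=\sum_{k=1}^np_kz^{-k-1}.
\]
The phase space is $M=\{(a,p)\in\mathbb C^{2n}:a_1p_n\neq0\}$; the case
$p_n=0$ belongs to a smaller $n$. It carries the real forms
$\theta=2\R\sum p_k\,da_k$ and $\omega=-d\theta$. The Hamiltonian field
of $F$ is defined by $\omega(X_F,\cdot)=dF$, and
$\{a_k,p_l\}=\{\bar a_k,\bar p_l\}=\delta_{kl}$. With $\Res$ denoting
the residue at the origin, set
\[
q_s=\Res\,(p\,a^{s+1}),\quad 0\leq s\leq N,\qquad
\Phi_k=\Res\,(z^kp\,a'),\quad 1\leq k\leq n.
\]
The $\Phi_k$ are the integrals of \cite{PV}. The variables $(a,q)$ are
also coordinates on $M$, and $q_N=p_na_1^n\neq0$.

The Pontryagin Hamiltonian of (\ref{LK}) is
$2\R\Res\,(p\,v(a))=\sum\lambda_kH(a,p,u_k)$, where
\[
H(a,p,u)=-q_0-\bar q_0-2T(e^{iu}),\qquad
T(w)=\sum_{s=1}^N(q_sw^{-s}+\bar q_sw^s).
\]
Hamilton's equations read
\begin{equation}\label{system}
\dot a=v(a)+O(z^{n+1}),\qquad \dot p=-v'(a)\,p+O(1/z).
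\end{equation}
An absolutely continuous solution is an {\it extremal} if, for almost
all $t$, each $u_k(t)$ maximizes $H(a,p,\cdot)$. Put
\[
c=-\min_{|w|=1}T(w),\qquad R=T+c,\qquad Q(w)=\frac{R(w)}{w^2},\qquad
E=c-q_0.
\]
Then $R\geq0$ on $\partial U$, the optimal points $e^{iu}$ are the zeros
of $R$ on $\partial U$, and the maximized Hamiltonian is
\[
H=E+\bar E.
\]
Schiffer's quadratic differential is $Q(w)\,dw^2$.

The product of $p-a'\sum_{s=0}^Nq_sa^{-s-2}$ with any positive power of
$a$ has zero residue. So this difference is $O(1/z)$, that is,
\begin{equation}\label{pull1}
Q(a)\,a'=p+E\,a'/a^2+O(1/z).
\end{equation}
Multiplying by $z^2a'$ we get
\begin{equation}\label{pull2}
z^2Q(a)\,a'^2=\sum_{k=1}^n\Phi_kz^{1-k}+E+O(z).
\end{equation}

We include a proof of the following known fact, since we need it without
regularity assumptions.

\begin{lemma}\label{lem:schiffer}
Along an extremal, $\Phi_1,\dots,\Phi_n$ and $E$ are constant, and
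\[
Q(w(z,t),t)\,w'(z,t)^2=Q(z,0).
\]
A simple zero $e$ of $R$ moves according to $\dot e=v(e)$.
\end{lemma}

\begin{proof}
By (\ref{system}), the time derivative of $pa'$ is $O(1/z)$, so the
$\Phi_k$ are constant. The function $c$ is Lipschitz in $q$, and hence
absolutely continuous in $t$. For almost every $t$ consider
$D=\dot Q+vQ'+2v'Q$. Differentiating (\ref{pull2}) gives
$w^2D=\dot E+O(w)$ at the origin. The rational function $w^2D$ is real
on $\partial U$, so it is regular at infinity too.

Let $\xi\in\partial U$ be a zero of $R$. Then
$Q=\alpha(w-\xi)^2+O((w-\xi)^3)$ and $v=\beta(w-\xi)^{-1}+O(1)$, where
$\alpha$ and $\beta$ may vanish. Hence $vQ'+2v'Q=O(w-\xi)$. Also
$\dot Q(\xi)=0$, because the non-negative function $R(\xi,\cdot)$ has a
minimum at the time considered. All poles of $v$ are among these points
$\xi$. Thus $w^2D$ has no poles and has a zero. Therefore $D=0$ and
$\dot E=0$, and the remaining assertions follow from $D=0$.
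\end{proof}

\section{Periods as evolution parameters}

\begin{definition}
For $1\leq m\leq N$, let $M_m$ be the set of points of $M$ at which $R$
has exactly $m$ distinct zeros $\xi_1,\dots,\xi_m$ on $\partial U$, all
double, and its other zeros are simple. We denote the latter by
$e_1,\dots,e_{N-m}\in U$ and $1/\bar e_1,\dots,1/\bar e_{N-m}$.
\end{definition}

That the $\xi_j$ are exactly double is the regularity condition
$H_{uu}\neq0$ of \cite{PV}. Near a point of $M_m$ they continue
analytically as local minima of $T$ on $\partial U$. They define
analytic functions $H_j=-q_0-\bar q_0-2T(\xi_j)$, and $M_m$ is locally
given by $H_1=\dots=H_m$. These $m-1$ equations are independent, by
trigonometric interpolation. So $M_m$ is an analytic submanifold of
codimension $m-1$, and $M_1$ is open. The case in which $m=N$ is even is
postponed to Section~6.

Let $\Sigma$ be the compact Riemann surface of $y=\sqrt{R(w)}$. It is
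branched over the simple zeros of $R$, and also over $0,\infty$ if $N$
is odd. Its genus is
\[
g=2[n/2]-m-1.
\]
Let $\Sigma^\circ$ be the part of $\Sigma$ over
$\mathbb C\setminus\{0\}$. For closed curves $\gamma$ in $\Sigma^\circ$
put
\[
Z_\gamma=\oint_\gamma\chi,\qquad \chi=y\,\frac{dw}{w}=\sqrt Q\,dw.
\]
We regard $Z_\gamma$ as a local function on $M_m$. The surface has the
involutions $\iota(w,y)=(w,-y)$ and $\kappa(w,y)=(1/\bar w,-\bar y)$.
Since $\kappa^*\chi=\bar\chi$, we have
$Z_{\kappa\gamma}=\overline{Z_\gamma}$.

Call a meromorphic differential $\phi$ {\it admissible} if
$\iota^*\phi=-\phi$ and its poles lie at branch points or over
$0,\infty$. Its residues at branch points vanish. The derivatives of
$\chi$ along $M_m$, taken at fixed $w$, are admissible, because each
$\xi_j$ enters $y$ only through the factor $w-\xi_j$.

If $N$ is even, two points $0_\pm$ lie over the origin. Join $0_-$ to
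$0_+$ by a simple arc $l$ lying over $U$ and missing the branch points.
We represent classes of $H_1(\Sigma)$ by cycles which avoid $l$ and
$\kappa l$. The periods of an admissible differential then depend only
on the class, for either parity of $N$. The involution $\kappa$ reverses
the intersection form, so its two eigenspaces in $H_1(\Sigma,\mathbb R)$
are Lagrangian. Choose a real symplectic basis with
$\kappa\alpha_j=\alpha_j$, $\kappa\beta_j=-\beta_j$,
$\alpha_j\circ\beta_k=\delta_{jk}$, and set
\[
A_j(\phi)=\oint_{\alpha_j}\phi,\qquad
B_j(\phi)=\frac1{2\pi i}\oint_{\beta_j}\phi .
\]
The functions $A_j=A_j(\chi)$ and $B_j=B_j(\chi)$ are real.

The remaining parameters come from the pole. Consider series
\begin{equation}\label{series}
f=f_*+f_0\log w+\sum_{\nu\neq0}\frac{f_\nu}{\nu}w^\nu,
\qquad \nu\in\frac N2+\mathbb Z,
\end{equation}
with finitely many negative powers. {\it Throughout the paper, terms
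with the index $*$ or $\nu=0$ are absent when $N$ is odd.} Define a
skew-symmetric form by
\[
\langle f,h\rangle=\sum_{\nu\neq0}\frac{f_\nu h_{-\nu}}{\nu}
+f_*h_0-f_0h_*.
\]
If $f_0=0$, then $\langle f,h\rangle=\Res f\,dh$. Two skew-symmetric
forms are equal if they agree whenever the first argument lies in a
fixed hyperplane. Hence the invariance of residues gives
\begin{equation}\label{invar}
\langle f\circ a,h\circ a\rangle=\langle f,h\rangle.
\end{equation}

An admissible $\phi$ has the primitive
$f(P)=\frac12\int_{\iota P}^P\phi$ of the form (\ref{series}). For odd
$N$ the path stays near the branch point over $0$. For even $N$ the
point $P$ is near $0_+$ and the path follows $l$; changing the branch of
the logarithm adds a fixed multiple of $f_0$ to $f_*$ and does not
affect the form. Let $\langle\phi_1,\phi_2\rangle_0$ be the value of the
form on these primitives. Define $\langle\phi_1,\phi_2\rangle_\infty$ in
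the same way, using the parameter $1/w$ and the $\kappa$-images of the
paths.

\begin{lemma}\label{lem:bilinear}
For admissible $\phi_1,\phi_2$,
\begin{multline*}
\sum_{j=1}^g\bigl(A_j(\phi_1)B_j(\phi_2)-B_j(\phi_1)A_j(\phi_2)\bigr)\\
=2\langle\phi_1,\phi_2\rangle_0+2\langle\phi_1,\phi_2\rangle_\infty
+\sum_e\Res_e\Bigl(\phi_2\int\phi_1\Bigr),
\end{multline*}
where $e$ runs over the branch points in $\Sigma^\circ$.
\end{lemma}

\begin{proof}
The left-hand side is the same for all real symplectic bases, so we may
take an integral one. Cut $\Sigma$ along it, and along $l,\kappa l$ if
$N$ is even. Then $\phi_1$ has a single-valued primitive $F$. By
Riemann's argument, the left-hand side is the sum of the integrals
$\frac1{2\pi i}\oint F\phi_2$ around the slits and the remaining poles.

For odd $N$ the local parameter over $0$ is $\sqrt w$, and the residue
there is $2\langle\phi_1,\phi_2\rangle_0$. For even $N$, the integral
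around $l$ is skew-symmetric in $\phi_1,\phi_2$, by integration by
parts. So it suffices to compute it when $\phi_1$ has no residue at
$0_\pm$. In that case $F=C_\pm\pm\sum f_\nu w^\nu/\nu$ near $0_\pm$,
with $C_+-C_-=2f_*$, and the two residues add up to
$2\langle\phi_1,\phi_2\rangle_0$. The same holds at infinity.
\end{proof}

Let $S$ be the above primitive of $\chi$, with coefficients
$s_*,s_\nu$. Let $\sigma_*,\sigma_\nu$ be the coefficients of
$\hat S=S\circ a$. By (\ref{pull2}),
\begin{equation}\label{sigma}
\Bigl(\sum_{\nu\geq-N/2}\sigma_\nu z^\nu\Bigr)^2
=\sum_{k=1}^n\Phi_kz^{1-k}+E+O(z).
\end{equation}
Since $\Phi_n=a_1p_n\neq0$, this is a locally invertible triangular
relation between $\sigma_{-N/2},\dots,\sigma_{N/2}$ and
$\Phi_n,\dots,\Phi_2,\Phi_1+E$. The $\sigma_\nu$ with $\nu\leq0$
correspond to the $\Phi_k$ with $k>[n/2]$. Note that $\sigma_0=s_0$ is
the residue of $\chi$ at $0_+$. Finally, put $\tau=-\log a_1$.

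\section{Canonical coordinates for the coefficient system. Complete
integrability}

\subsection{The symplectic form}

The parameters just introduced bring $\omega$ to constant coefficients.

\begin{theorem}\label{th:form}
The restriction of $\omega$ to $M_m$ equals
\begin{equation}\label{darboux}
2\R\Bigl(d\tau\wedge dE
+\sum_{0<\nu\leq N/2}\frac2\nu\,d\sigma_\nu\wedge d\sigma_{-\nu}
+2\,d\sigma_*\wedge d\sigma_0\Bigr)+\sum_{j=1}^gdB_j\wedge dA_j.
\end{equation}
The $4n-2m+2$ real functions occurring here have independent
differentials at every point of $M_m$. In particular, they are local
coordinates on $M_1$.
\end{theorem}

\begin{proof}
Let $\delta$ be the derivative along a vector tangent to $M_m$. The
series $\delta\hat S-(\delta S)\circ a=S'(a)\,\delta a$ has no
logarithmic term, and $S'^2=Q$. Using (\ref{invar}) we get
\[
\Res\bigl(Q(a)\,a'\,\delta a\bigr)
=\langle S'(a)\,\delta a,\hat S\rangle
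=\langle\delta\hat S,\hat S\rangle-\langle\delta S,S\rangle.
\]
Multiply (\ref{pull1}) by $\delta a$ and take residues. This gives
\[
\sum_{k=1}^np_k\,\delta a_k
=E\,\delta\tau+\langle\delta\hat S,\hat S\rangle
-\langle\delta S,S\rangle.
\]
Now apply Lemma~\ref{lem:bilinear} to $\delta\chi=\delta R\,dw/(2wy)$
and $\chi$. Both are regular in $\Sigma^\circ$. By the symmetry
$\kappa$, the term at infinity is the conjugate of the term at the
origin. Therefore
\begin{equation}\label{key}
4\R\langle\delta S,S\rangle
=\sum_{j=1}^g(B_j\,\delta A_j-A_j\,\delta B_j).
\end{equation}
Since $\sigma_\nu=0$ for $\nu<-N/2$, we obtain on $M_m$
\begin{multline*}
\theta=2\R\Bigl(E\,d\tau
+\sum_{0<|\nu|\leq N/2}\frac{\sigma_{-\nu}\,d\sigma_\nu}{\nu}
+\sigma_0\,d\sigma_*-\sigma_*\,d\sigma_0\Bigr)\\
-\frac12\sum_{j=1}^g(B_j\,dA_j-A_j\,dB_j),
\end{multline*}
and $-d\theta$ is (\ref{darboux}).

The number of real functions is $4+2n+2g$ for even $n$ and $6+2n+2g$ for
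odd $n$. In both cases it is $4n-2m+2$. The restriction of $\omega$ to a
submanifold of codimension $m-1$ has rank at least $4n-2(m-1)$, so their
differentials are independent.
\end{proof}

\subsection{The one-slit system}

On $M_1$ the optimal control is unique and analytic. Since $H_u=0$
there, system (\ref{system}) with this control is the flow of $X_H$. It
is the system of \cite[Theorem~2]{PV}. Complete integrability requires
$2n$ independent real first integrals in involution.

Join the zeros $e_j$ to $\partial U$ by disjoint simple arcs missing the
origin, and define
\begin{equation}\label{Ij}
I_j=\R\int_{e_j}^{\partial U}\sqrt{R(w)}\,\frac{dw}{w},
\qquad j=1,\dots,N-m.
\end{equation}
As $\R\chi=0$ along $\partial U$, the endpoint may slide on the circle.
The arcs and the branches of the root are continued with the phase
point, as is usual for action variables.

The arc together with its reflection in $\partial U$ lifts to a closed
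curve $\gamma$ with $Z_\gamma=\pm4I_j$. Conversely,
$\mathbb C\setminus\{0\}$ retracts onto the union of these symmetric
arcs and $\partial U$, so every $\R Z_\gamma$ is an integer combination
of the $I_j$. Hence, for real linear spans,
\begin{equation}\label{span}
\operatorname{span}\{I_j\}=\operatorname{span}\{\R Z_\gamma\}
=\operatorname{span}\{A_1,\dots,A_g,\I\sigma_0\}.
\end{equation}
This space has dimension $N-m$, so the $I_j$ are independent.

\begin{theorem}\label{th:main}
Let $n\geq2$.
\begin{itemize}
\item[(i)] The set $M_1$ is open and dense in $M$. A solution starting
in $M_1$ exists and remains in $M_1$ for all $t\geq0$.
\item[(ii)] In the coordinates of Theorem~\ref{th:form} the flow is
$\tau\mapsto\tau+t$. The $4n-1$ real coordinates other than $\R\tau$ are
first integrals, and
\[
\{Z_\alpha,Z_\beta\}=-2\pi i\;\alpha\circ\beta
\]
for all closed curves $\alpha,\beta$ in $\Sigma^\circ$.
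\item[(iii)] The system is completely integrable. The first integrals
\begin{equation}\label{family}
H,\quad \I q_0,\quad \R\Phi_k,\ \I\Phi_k\ \ ([n/2]<k\leq n),\quad
I_1,\dots,I_{n-2}
\end{equation}
are pairwise in involution and have rank $2n$ at every point of $M_1$.
They define an invariant analytic Lagrangian foliation of the whole of
$M_1$, independent of the arcs in (\ref{Ij}).
\end{itemize}
\end{theorem}

\begin{proof}
(i) By the Fej\'er--Riesz theorem,
$R=C\prod_{j=1}^N|w-\epsilon_j|^2$ on $\partial U$, with $C>0$,
$0<|\epsilon_j|\leq1$ and $|\epsilon_N|=1$. Moving
$\epsilon_1,\dots,\epsilon_{N-1}$ slightly, to distinct points of $U$,
gives a point of $M_1$. This proves density.

Suppose a solution lies in $M_1$ for $0\leq t<t_0<\infty$. The
polynomial $a(z,t)$ is the $n$-jet of $w(a(z,0),t)$, and $p$ is
determined by $a$ and the constants $\Phi_k$. So the solution has a
limit in $M$ at $t_0$. By Lemma~\ref{lem:schiffer}, $R(\cdot,t_0)$
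vanishes at the $N-1$ distinct points
$w(e_j(0),t_0)\in U\setminus\{0\}$, and hence at their reflections. It
also has a zero of even order on $\partial U$. As there are only $2N$
zeros, the limit belongs to $M_1$, and the solution continues.

(ii) The form of the flow follows from (\ref{darboux}) and $H=E+\bar E$.
The bracket follows from $\{B_j,A_k\}=\delta_{jk}$, because a curve
around a pole contributes only a multiple of $\sigma_0$ or
$\bar\sigma_0$, and these commute with all periods.

(iii) By (\ref{sigma}) and (\ref{span}), the differentials of
(\ref{family}) span the same space as the differentials of
$A_1,\dots,A_g$ and of the real and imaginary parts of $E$ and
$\sigma_\nu$, $\nu\leq0$. These are $2n$ of the coordinates, one from
each conjugate pair in (\ref{darboux}). The middle term of (\ref{span})
does not depend on any choice, so neither does the foliation.
\end{proof}

For odd $n$ the list (\ref{family}) has one redundant member. For
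$n\leq3$ we have $g=0$ and the $I_j$ are not needed. For $n\geq4$ they
can be replaced by single-valued functions with a geometric meaning. By
{\it trajectories} of $Q$ we mean the maximal arcs on which
$Q(w)\,dw^2<0$.

\begin{corollary}
Let $n\geq4$. On an open dense subset of $M$, invariant for $t\geq0$,
the differential $Q\,dw^2$ has exactly $n-2$ strip domains in $U$, with
widths $h_1<\dots<h_{n-2}$ in the metric $|\chi|$. These widths are
single-valued analytic functions, and they may replace
$I_1,\dots,I_{n-2}$ in (\ref{family}).
\end{corollary}

\begin{proof}
We use the following standard facts \cite[Chapter~III]{Jenkins},
\cite[Sections~3 and~5]{BS}. The critical trajectories divide the sphere
into end, strip, ring and density domains. The last two kinds are
bounded by trajectories joining zeros. A pole of order $N+2\geq3$ has
$N$ end domains. A critical trajectory tending to such a pole persists
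under small perturbations of $Q$.

Let $M'\subset M_1$ be the set on which all trajectories issuing from
$e_1,\dots,e_{N-1}$ tend to $0$. It is open, and it is invariant for
$t\geq0$ by Lemma~\ref{lem:schiffer}. Only one trajectory from $\xi_1$
enters $U$. So, by the facts above, $M'$ is exactly the set on which no
trajectory in $U$ has zeros at both ends.

Consider the points at which no function $\R Z_\gamma$ vanishes unless
it vanishes identically nearby. They are dense by Baire's theorem, and
we claim that they lie in $M'$. A trajectory from $e_j$ to $\xi_1$ could
serve as the arc in (\ref{Ij}) and would give $I_j=0$, which is
excluded. A trajectory with both ends among the $e_j$ lifts to an
$\iota$-odd cycle $\gamma$ over $U$ with
$Z_\gamma\in i\mathbb R\setminus\{0\}$. Then
$Z_{\gamma+\kappa\gamma}\equiv0$. By Theorem~\ref{th:form}, the map
$\gamma\mapsto Z_\gamma$ is injective on the odd homology
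$H_1^-(\Sigma^\circ,\mathbb C)$, so $\gamma+\kappa\gamma=0$. However,
$y$ changes sign around $\partial U$, so the odd homology over a thin
annulus about $\partial U$ is zero. By the Mayer--Vietoris sequence,
$H_1^-(\Sigma^\circ,\mathbb C)$ is the direct sum of its parts over $U$
and over the exterior. Thus $\gamma=0$, a contradiction.

On $M'$ the disk is divided into end domains, with one side each, and
strips, with two sides each. Each $e_j$ lies on three sides, and one
further side contains $\partial U$. The number of strips is therefore
$(3(N-1)+1-N)/2=N-1$. Between successive meetings with critical
trajectories, $\R\int\chi$ changes by $0$ or by $\pm$ a width. So the
$N-1$ independent functions $I_j$ are combinations of the $N-1$ widths
with locally constant coefficients, and the two families have the same
span. It remains to remove from $M'$ the invariant hypersurfaces on
which two widths coincide.
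\end{proof}

\begin{remark}
The integral $\arg a_1=-\I\tau$ may replace $\I q_0$ in (\ref{family}).
So the normalization $a_1>0$ of \cite{PV} amounts to fixing the value of
one involutory integral.
\end{remark}

\begin{remark}
Since $|a_1|$ decreases, there are no invariant tori, and the local
existence of some involutory family follows from straightening the flow.
The content of Theorem~\ref{th:main} lies in the formulas, which are
evaluated at a phase point without solving the system, and in their
validity on all of $M_1$. We show next that no Liouvillian formulas can
do the same.
\end{remark}

\section{Liouvillian first integrals}

In this section $m=1$ and $n\geq4$, so $g\geq2$.

\begin{definition}
A meromorphic germ at a point of $M_1$ is Liouvillian if it lies in a
field obtained from $\mathbb C(a,p,\bar a,\bar p)$ by finitely many
adjunctions of germs $f$ of the following kinds: $f$ is algebraic over
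the preceding field, or $df$ has coefficients in that field, or $df/f$
does.
\end{definition}

This class contains all algebraic and all elementary functions.

We complexify the system, treating barred variables as independent.
Write
\[
R(w)=Cw^{-N}(w-\xi)^2\prod_{j=1}^{2N-2}(w-e_j).
\]
Let $\mathcal M\subset\mathbb C^{4n}$ be the Zariski open set of points
$\mu=(a,\bar a,q_0,\bar q_0,C,\xi,e)$ with $a_1\bar a_1C\neq0$ and with
$\xi,e_1,\dots,e_{2N-2}$ distinct and non-zero. The map
$\mu\mapsto(a,p,\bar a,\bar p)$ is rational. It has algebraic local
inverses, since $\xi$ is a simple zero of $T'$ and the $e_j$ are simple
zeros of $T-T(\xi)$. Thus $\omega$ and $X=X_H$ are rational on
$\mathcal M$, and analytic identities on $M_1$ continue to $\mathcal M$.

The coordinates of Theorem~\ref{th:form} continue to a multi-valued,
locally biholomorphic map $x:\mathcal M\to\mathbb C^{4n}$. We have
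$\omega=x^*\omega_0$ for a constant form $\omega_0$, and
$X=\partial_\tau+\partial_{\bar\tau}$. Introduce the complex spaces of
linear functions of $x$
\[
W_0=\operatorname{span}\{A_j,B_j\},\qquad
W=W_0+\operatorname{span}\{\sigma_0,\bar\sigma_0\}
=\operatorname{span}\{Z_\gamma\}.
\]
Their symmetric squares are Lie algebras under the Poisson bracket, and
$S^2W_0\cong\mathfrak{sp}(2g,\mathbb C)$. The space $\{S^2W_0,S^2W\}$
contains $S^2W_0$, $\sigma_0W_0$ and $\bar\sigma_0W_0$. Brackets of the
last two give the quadratic forms in $\sigma_0,\bar\sigma_0$. Hence
\begin{equation}\label{perfect}
\{S^2W_0,S^2W\}\ \text{ generates the Lie algebra }\ S^2W.
\end{equation}

\begin{lemma}\label{lem:monodromy}
Let $J=\partial x/\partial\mu$. The form $J^{-1}dJ$ is rational, and the
monodromy of $x$ consists of affine symplectic maps. If a linear space
$\mathfrak h$ of polynomials of degree at most two in $x$ is invariant
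under the monodromy, then $\{S^2W,\mathfrak h\}\subset\mathfrak h$.
\end{lemma}

\begin{proof}
The matrix $J^T\omega_0J$ of $\omega$ is rational and invertible. So it
suffices to show that $\omega_0(\partial_ix,\partial_j\partial_kx)$ is
rational. We have $\sigma_*=s_*-\sigma_0\tau+r$, where $r$ and all
$\sigma_\nu$ are rational multiples of $\sqrt{\Phi_n}$, and similarly
with bars. The terms containing $\tau$ undifferentiated cancel. All
other terms are rational, except possibly those containing
$s_*,\bar s_*$ or the periods. Apply Lemma~\ref{lem:bilinear} to
$\partial_i\chi$ and $\partial_j\partial_k\chi$. It expresses the sum of
those terms as a finite sum of products of Laurent coefficients of these
two differentials. Each differential is a rational multiple of $y\,dw$,
so the products are rational. Two branches of $x$ thus have the same
form $J^{-1}dJ$ and differ by an affine map, which preserves $\omega_0$.

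Draw a Jordan curve through all the $e_j$ which surrounds $0$ and misses
$\xi$. Its $2N-2$ consecutive arcs lift to cycles $\gamma_j$ with
$\gamma_j\circ\gamma_{j+1}=\pm1$. These span
$H_1^-(\Sigma^\circ,\mathbb C)$, because $\mathbb C\setminus\{0\}$
retracts onto the curve. So the functions $\zeta_j=Z_{\gamma_j}$ span
$W$, and $\{\zeta_j,\zeta_{j+1}\}\neq0$.

Let the ends of the $j$-th arc make a full turn about each other in a
thin neighborhood of that arc. By the Picard--Lefschetz formula, the
monodromy is $x\mapsto x+\zeta_j(x)b$ with a constant vector $b\neq0$.
As this map is symplectic, $b$ is proportional to $X_{\zeta_j}$. So the
map is the flow of $\zeta_j^2$ at a non-zero complex time. It acts
unipotently on polynomials of degree at most two, and taking the
logarithm gives $\{\zeta_j^2,\mathfrak h\}\subset\mathfrak h$.

Finally, the $\zeta_j^2$ generate $S^2W$. Indeed, suppose that all
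quadratic forms in $\zeta_1,\dots,\zeta_j$ have been obtained. Then
$\{\zeta_j^2,\zeta_{j+1}^2\}$ gives $\zeta_j\zeta_{j+1}$, and
$\{\zeta_i\zeta_j,\zeta_{j+1}^2\}$ then gives $\zeta_i\zeta_{j+1}$ for
$i<j$.
\end{proof}

Let $G$ be the affine group of $\mathbb C^{4n}$, and let
$\mathcal P=\mathcal M\times GL(4n,\mathbb C)$ be the frame bundle of
$\mathcal M$. To $(\mu,\Lambda)\in\mathcal P$ assign the element
$\Delta\in G$ with translation part $x(\mu)$ and linear part
$J(\mu)\Lambda$. The multi-valued map $\Delta$ is locally biholomorphic,
and the monodromy multiplies it on the left. The form
\[
\Delta^{-1}d\Delta=\bigl(\Lambda^{-1}J^{-1}dJ\,\Lambda
+\Lambda^{-1}d\Lambda,\ \Lambda^{-1}d\mu\bigr)
\]
is rational. So a basis of left-invariant fields on $G$ pulls back to
rational fields $L_i$, which form a holomorphic frame on $\mathcal P$.

Fix a branch of $x$ on a small ball $O\subset\mathcal M$. An affine
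vector field $\eta$ on $\mathbb C^{4n}$ defines a right-invariant field
on $G$. Its pull-back $\hat\eta$ is the natural lift of $\eta$ to frames
over $O$, and it commutes with every $L_i$. The lift $\hat X$ is
rational.

Let $k$ be a field of meromorphic functions on $O$ which contains
$k_0=\mathbb C(\mathcal M)$ and is closed under partial derivatives. Put
\[
K(k)=\{F\in k(\Lambda):\hat XF=0\},\qquad
\mathfrak h(k)=\{\eta:\hat\eta F=0\text{ for all }F\in K(k)\}.
\]
Then $\mathfrak h(k)$ is a Lie algebra of affine fields. It annihilates
every first integral of $X$ belonging to $k$.

\begin{lemma}\label{lem:kernel}
Let $F_1,\dots,F_r$ be a maximal functionally independent family in
$K(k)$. At a point where they are holomorphic with independent
differentials, the common kernel of the $dF_j$ consists of the values of
$\hat\eta$, $\eta\in\mathfrak h(k)$. In particular,
$\dim\mathfrak h(k)=\dim G-r$.
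\end{lemma}

\begin{proof}
A vector in the kernel is the value of $\hat\eta$ for a unique affine
$\eta$. By maximality, it annihilates every $F\in K(k)$ holomorphic at
the point. Since $L_iK(k)\subset K(k)$, all the derivatives
\[
L_{i_1}\cdots L_{i_s}(\hat\eta F_j)=\hat\eta(L_{i_1}\cdots L_{i_s}F_j)
\]
vanish at the point. Hence $\hat\eta F_j\equiv0$ for all $j$, and
$\eta\in\mathfrak h(k)$. The converse inclusion holds by definition.
\end{proof}

\begin{theorem}\label{th:liouv}
Let $n\geq4$. Every Liouvillian first integral of the one-slit system is
functionally dependent on the $2n+3$ integrals
\[
H,\quad \I q_0,\quad \arg a_1,\quad
\R\Phi_k,\ \I\Phi_k\quad(1\leq k\leq n).
\]
The largest number of independent Liouvillian first integrals in
involution is $2[(n+1)/2]+2<2n$. Consequently, the system has a complete
involutory family of algebraic, elementary or Liouvillian integrals if
and only if $n\leq3$.
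\end{theorem}

\begin{proof}
{\it Step 1: the algebra $\mathfrak h=\mathfrak h(k_0)$.}
The field $K(k_0)$ contains $E$, $\bar E$, $a_1/\bar a_1$, $\Phi_k$,
$\bar\Phi_k$, and the components of $\omega$ in the frame $\Lambda$. So
each $\eta\in\mathfrak h$ preserves $\omega_0$ and has a Hamiltonian of
degree at most two in $x$. This Hamiltonian commutes with
$E,\bar E,\tau-\bar\tau$ and with $\sigma_\nu,\bar\sigma_\nu$ for
$|\nu|\leq N/2$. By (\ref{darboux}), it depends only on
$A_j,B_j,H,\sigma_0,\bar\sigma_0$.

We identify $\mathfrak h$ and its subalgebras with the spaces of their
Hamiltonians, constants included. Let $\mathcal C_i$ be the space of
polynomials of degree at most $i$ in $H,\sigma_0,\bar\sigma_0$. Then
\[
\mathfrak h\subset S^2W_0\oplus W_0\,\mathcal C_1\oplus\mathcal C_2.
\]
The elements of $K(k_0)$ are single-valued, so $\mathfrak h$ is
invariant under the monodromy. By Lemma~\ref{lem:monodromy},
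$\{S^2W,\mathfrak h\}\subset\mathfrak h$. As modules over the simple
algebra $S^2W_0$, the three summands are the adjoint module, a multiple
of the standard module, and a trivial module. Therefore either
$\mathfrak h\supset S^2W_0$ or
$\mathfrak h\subset W_0\,\mathcal C_1\oplus\mathcal C_2$.

{\it Step 2: the second alternative is impossible.}
Assume that it holds. Take $F_1,\dots,F_r\in K(k_0)$ as in
Lemma~\ref{lem:kernel}, and restrict them to the Zariski open set where
they are regular with independent differentials. Let $Y$ be the
connected component of a level set through a point over $O$. It is a
smooth quasi-projective variety, and $\hat X$ is tangent to it.

By Lemma~\ref{lem:kernel} and analytic continuation,
$d\Delta\,\Delta^{-1}$ takes values in $\mathfrak h$ on $Y$. So the
monodromy along a loop in $Y$ lies in the connected group generated by
$\mathfrak h$. By our assumption, this group changes each $Z_\gamma$
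only by an element of $\mathcal C_1$. Since
$(W+\mathcal C_1)/\mathcal C_1\cong H_1(\Sigma,\mathbb C)$, the
monodromy of $H_1(\Sigma)$ over $Y$ is trivial.

The Riemann matrix of $\Sigma$ is then a single-valued holomorphic map
from $Y$ to the Siegel half-space, which is isomorphic to a bounded
domain. Bounded holomorphic functions on $Y$ are constant. By Torelli's
theorem, the conformal type of $\Sigma$ is therefore constant along an
integral curve of $X$.

Since $g\geq2$, the cross-ratios of the $2g+2\geq6$ branch points are
constant along this curve. Their velocities are thus the values of a
holomorphic vector field on the sphere. By Lemma~\ref{lem:schiffer},
they are also the values of $-w\frac{\xi+w}{\xi-w}\,\partial_w$, which
vanishes at $0$ and $\infty$. The difference of the two fields has one
simple pole, and hence only three zeros. This is a contradiction.

So $\mathfrak h\supset S^2W_0$. Then
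$\{S^2W_0,S^2W\}\subset\mathfrak h$, and (\ref{perfect}) gives
$S^2W\subset\mathfrak h(k_0)$.

{\it Step 3: extensions of the field.}
Let $k\subset k'$ be fields as above, with $k'$ of transcendence degree
at most one over $k$, and let $S^2W\subset\mathfrak h(k)$. A
differential field and the constants of an extension of it are linearly
disjoint over its own constants \cite[Chapter~II, \S1]{Kolchin}. Applied
to the derivation $\hat X$, this shows that $K(k')$ has transcendence
degree at most one over $K(k)$. By Lemma~\ref{lem:kernel},
$\mathfrak s=\mathfrak h(k')\cap S^2W$ is a subalgebra of codimension at
most one in $S^2W$.

A simple Lie algebra with a subalgebra of codimension one acts
faithfully by vector fields in one variable. By Lie's classification,
its dimension is at most three. As $\dim S^2W_0\geq10$, we get
$S^2W_0\subset\mathfrak s$. Then $S^2W/\mathfrak s$ is an
$S^2W_0$-module of dimension at most one, so it is trivial. Thus
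$\{S^2W_0,S^2W\}\subset\mathfrak s$, and $\mathfrak s=S^2W$ by
(\ref{perfect}).

{\it Step 4: conclusion.}
For a suitable ball $O$, a Liouvillian first integral $F$ lies in a
field reached from $k_0$ by finitely many extensions as in Step~3. So
$F$ commutes with $A_j^2$, $B_j^2$, $\sigma_0^2$, $\bar\sigma_0^2$, and
with $H$. By (\ref{darboux}), it depends only on
$E,\bar E,\tau-\bar\tau$ and $\sigma_\nu,\bar\sigma_\nu$,
$|\nu|\leq N/2$. In view of (\ref{sigma}), this is the first assertion.

On the span of these $2n+3$ differentials, the kernel of the Poisson
form is spanned by $dH,d\sigma_0,d\bar\sigma_0$. Its dimension is $1$
for even $n$ and $3$ for odd $n$. An isotropic subspace therefore has
dimension at most $n+2$ or $n+3$ respectively, that is, $2[(n+1)/2]+2$.
This bound is attained by the algebraic integrals left in (\ref{family})
after the $I_j$ are deleted. For $n\leq3$ these already number $2n$.
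\end{proof}

\section{Evolution with several slits}

On $M_m$ the Hamiltonian has $m$ maximizing controls $e^{iu_j}=\xi_j$.
Each is a critical point of $H(a,p,\cdot)$, so (\ref{system}) becomes
the flow of $\sum\lambda_jX_{H_j}$. For $m=2$ and constant weights this
is the system of \cite[Theorem~3]{PV}.

First we settle the postponed case in which $m=N$ is even. Then
$y=\sum_{|\nu|\leq N/2}s_\nu w^\nu$ is a Laurent polynomial. It is real
on $\partial U$, so $s_{-\nu}=\bar s_\nu$. Take the primitive $S$ with
$s_*=0$, and omit $A_j$, $B_j$ and $I_j$. The quantity
\[
\langle\delta S,S\rangle
=\sum_{\nu>0}\frac{\bar s_\nu\,\delta s_\nu-s_\nu\,\delta\bar s_\nu}{\nu}
\]
is imaginary, so (\ref{key}) holds, and with it (\ref{darboux}). Now
$\sigma_0$ is real, and $\sigma_*$ enters (\ref{darboux}) only through
its real part. The number of real functions is $2N+6=4n-2m+2$, and
Theorem~\ref{th:form} remains true.

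\begin{theorem}\label{th:multi}
Let $1\leq m\leq n-1$. The fields $X_{H_1},\dots,X_{H_m}$ are tangent to
$M_m$, and $\{H_i,H_j\}=0$ on $M_m$. For arbitrary weights
$\lambda_j(t)$, and as long as the solution stays in $M_m$, we have
$\dot\tau=1$, and the $4n-2m+1$ real functions in (\ref{darboux}) other
than $\R\tau$ are constant. The level sets in $M_m$ of
\[
H,\quad \I q_0,\quad \Phi_k\ \ ([n/2]<k\leq n),\quad
I_1,\dots,I_{n-1-m}
\]
form a foliation of $M_m$ by invariant Lagrangian submanifolds of $M$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:form}, the kernel of $\omega$ on $TM_m$ has dimension
$m-1$. It therefore equals the $\omega$-orthogonal complement of $TM_m$,
which is spanned by the fields $X_{H_j}-X_{H_1}$. These fields are thus
tangent to $M_m$, and they annihilate all the functions in
(\ref{darboux}). In particular, they annihilate $H_i|_{M_m}=E+\bar E$.
This gives $\{H_i,H_j\}=0$ on $M_m$, so each $X_{H_j}$ is tangent to
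$M_m$.

On $TM_m$ we have $\omega(X_{H_j},\cdot)=dE+d\bar E$. Comparison with
(\ref{darboux}) shows that $X_{H_j}\tau=1$ and that $X_{H_j}$
annihilates the other functions. The same then holds for
$\sum\lambda_jX_{H_j}$.

By (\ref{sigma}) and (\ref{span}), the level sets in the statement are
locally those of $E$, of the $\sigma_\nu$ with $\nu\leq0$, and of the
$A_j$. These are $2n-m+1$ independent real functions on a manifold of
dimension $4n-m+1$. So the level sets have dimension $2n$, and
(\ref{darboux}) vanishes on them.
\end{proof}

The weights thus affect only the motion along the kernel of $\omega$ on
$M_m$. After local reduction by this kernel, the multi-slit system is
completely integrable, with $2n-m+1$ degrees of freedom.

\end{document}
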